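\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proj}{\mathbb P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Effective Adjunction by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the two main results of Andreatta and Fontanari on the effectivity of adjoint divisors.

The first characterizes uniruled varieties with canonical singularities by Termination of Adjunction. Here one application of the Cartier operator replaces multiplier ideals and vanishing theorems.

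The second says that on a polarized $4$-dimensional manifold $(X,L)$ a pseudo-effective divisor $K_X+tL$, $t\ge 3$, has a section. Here a Wronskian estimate shows that the first jet bundle of $L$ is always generically nef, and one Riemann--Roch identity finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$ with at most canonical singularities. In \cite{AF} Andreatta and Fontanari prove two main theorems about sections of adjoint divisors on $X$. We reprove both at full strength.

\smallskip
The first one (\cite{AF}, Theorem 3; see Theorem \ref{termination} below) says that {\sl four versions of Termination of Adjunction are each equivalent to the uniruledness of $X$}. Its statement incorporates the theorem of \cite{BDPP} that $X$ is uniruled exactly when $K_X$ is not pseudo-effective, which we also take for granted. What remains is to produce sections. This is done by a lemma of Siu (\cite{S}, Proposition 1; see also \cite{N}, Chapter V, Corollary 1.4), whose usual proofs need $L^2$ estimates or the vanishing theorems of Kawamata--Viehweg and Nadel. We prove that lemma, with the same constant, by writing down a section modulo $p$.

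\medskip
The second one (\cite{AF}, Theorem 8; see Theorem \ref{fourfold} below) is the harder of the two. It says that {\sl if $X$ is smooth of dimension $4$, $L$ is ample, $t\ge 3$ is an integer and $K_X+tL$ is pseudo-effective, then $H^0(X,K_X+tL)\neq 0$}. It extends work of Fukuma \cite{F1} on a conjecture of Beltrametti and Sommese (\cite{BS}, Conjecture 7.2.7).

The proof in \cite{AF} starts from a theorem of H\"oring: $\Omega_X\otimes L$ is generically nef unless $(X,L)$ is birationally a scroll (\cite{H1}, Theorem 1.4). That theorem depends on the algebraicity theorem of Bogomolov and McQuillan and on the weak positivity of direct images. Scrolls are then treated separately, according to the dimension of their fibers, by means of H\"oring's non-vanishing theorem (\cite{H1}, Theorem 1.2), an inequality taken from its proof, and a reduction given by the Minimal Model Program.

We replace $\Omega_X\otimes L$ by the first jet bundle $J$ of $L$, which is an extension of $L$ by $\Omega_X\otimes L$. The exceptions then disappear: {\bf $J$ is generically nef for every polarized manifold} (Proposition \ref{slope}). The proof is a count of derivatives against a Hilbert polynomial. The second Chern class of $J$ is just what Riemann--Roch requires, and all $t\ge 3$ are handled by the single identity (\ref{identity}). None of the tools listed in the previous paragraph is used. Our inputs are classical, and each of them is already needed for the proof in \cite{AF}.

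\smallskip
The closest earlier results on generic nefness known to us are those of \cite{H1} and \cite{H2}. The sources of our techniques are given in Remarks \ref{credit1} and \ref{credit2}.

\section{Notation and preliminaries}

Our terminology is that of \cite{L}. A \emph{polarized manifold} $(X,L)$ is a smooth complex projective variety with an ample divisor. We freely use Riemann--Roch, the Hodge index theorem, and the vanishing theorems of Serre and Kodaira. We also use Kodaira's Lemma: if $B$ is big and $D$ is any Cartier divisor, then $H^0(X,kB-D)\ne 0$ for all $k\gg 0$.

\smallskip
The next statement is needed only in Section \ref{sectermination} (see \cite{BDPP}, Corollary 0.3, applied to a resolution).

\begin{Theorem}\label{bdpp}
For a projective variety $X$ with at most canonical singularities, $K_X$ is pseudo-effective if and only if $X$ is not uniruled.
\end{Theorem}

In that section we also use the \emph{Cartier operator} (see \cite{BK}, Section 1.3). Let $V$ be a smooth variety of dimension $n$ over a perfect field of characteristic $p>0$. There is an additive operator $C$ on rational $n$-forms, which preserves regularity on every open set and is computed as follows. Let $x_1,\dots,x_n$ be any rational functions with $\omega=dx_1\wedge\dots\wedge dx_n\neq 0$. Every rational function is uniquely a sum $\sum_\alpha g_\alpha^p x^\alpha$ over $\alpha\in\{0,\dots,p-1\}^n$, and
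\begin{equation}\label{cartier}
C\Big(\sum_\alpha g_\alpha^p\, x^\alpha\,\omega\Big)=g_{(p-1,\dots,p-1)}\,\omega .
\end{equation}
In particular $C(u^p\eta)=uC(\eta)$. Hence $C$ maps $H^0(V,K_V+pD)$ to $H^0(V,K_V+D)$ for every divisor $D$.

\medskip
Now let $X$ be a complex projective manifold of dimension $n\ge2$ and fix ample divisors $H_1,\dots,H_{n-1}$. For a coherent sheaf $\cG$ put $\deg \cG=c_1(\cG)H_1\cdots H_{n-1}$. The \emph{slope} of a non-zero torsion-free sheaf $\cG$ is $\deg\cG/\rk\cG$. We need the following standard facts.

\begin{itemize}
\item[(a)] A torsion-free sheaf has a Harder--Narasimhan filtration. Its quotients are torsion-free and semistable, with strictly decreasing slopes.
\item[(b)] Duals, tensor products and symmetric powers of semistable sheaves, taken modulo torsion, are semistable (see \cite{GKP}, Theorem 4.2).
\item[(c)] Bogomolov's inequality (see \cite{Mi}, Section 4, or \cite{La}, Theorem 3.2): if $\cG$ is torsion-free and semistable of rank $r$, then
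$$\big(2rc_2(\cG)-(r-1)c_1(\cG)^2\big)H_1\cdots H_{n-2}\ge 0.$$
\end{itemize}

\smallskip
Finally we recall, in dimension four, the first step of classical adjunction theory, due to Fujita \cite{Fj} and Ionescu \cite{I} (see also \cite{BS}, Section 7.2). Part (ii) will serve only to name the pairs for which $K_X+3L$ is not pseudo-effective.

\begin{Theorem}\label{classical}
Let $(X,L)$ be a polarized manifold of dimension $4$ other than $(\proj^4,\cO(1))$.

(i) $K_X+4L$ is nef.

(ii) $K_X+3L$ is nef, unless $(X,L)=(Q,\cO_Q(1))$ for a quadric $Q\subset\proj^5$, or $X$ is a $\proj^3$-bundle over a smooth curve and $L$ is $\cO(1)$ on the fibers.
\end{Theorem}

\section{Termination of Adjunction}\label{sectermination}

We begin with Siu's lemma.

\begin{Lemma}\label{siu}
Let $X$ be a projective manifold of dimension $n$. If $H$ is a very ample divisor and $F$ is a pseudo-effective divisor, then $H^0(X,K_X+F+(n+1)H)\ne0$.
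\end{Lemma}

\begin{proof}
Take $H$ effective, put $D=F+(n+1)H$, and suppose $H^0(X,K_X+D)=0$. Choose algebraically independent rational functions $x_1,\dots,x_n\in H^0(X,H)$. The form $\omega=dx_1\wedge\dots\wedge dx_n$ is a non-zero section of $K_X+(n+1)H$. Indeed, locally $x_i=f_i/h$ with $h$ an equation of $H$, and $dh\wedge dh=0$.

Spread these data out over a finitely generated ring $S\subset\C$. After inverting an element of $S$, we get a smooth projective family with geometrically integral fibers, on each of which $\omega\ne0$ and $H^0(K+D)=0$. Take a prime $p\gg0$. Then $\Spec S$ has a closed point of characteristic $p$; let $V$ be the fiber over it. Since $F+H$ is big, $p(F+H)-H$ has a non-zero section on $X$. By semicontinuity it has one on $V$:
$$0\neq g=\sum_\alpha g_\alpha^p x^\alpha\in H^0(V,pF+(p-1)H).$$
Pick $\alpha$ with $g_\alpha\ne0$ and set $\beta=(p-1,\dots,p-1)-\alpha$. The monomial $x^\beta$ is a section of $n(p-1)H$, and $(p-1)+n(p-1)+(n+1)=p(n+1)$. Therefore $gx^\beta\omega\in H^0(V,K_V+pD)$. By (\ref{cartier}),
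$$C(gx^\beta\omega)=g_\alpha\,\omega.$$
This is a non-zero element of $H^0(V,K_V+D)$, a contradiction.
\end{proof}

\begin{Theorem}\label{termination}
For a projective variety $X$ with at most canonical singularities, the conditions below are equivalent. Here $k$, $m$, $m_0$ are positive integers and $H$, $H_0$ are Cartier divisors.

(i) $X$ is uniruled, that is, $K_X$ is not pseudo-effective.

(ii) For each big $H$ there is $m_0$ such that $mK_X+H$ is not pseudo-effective for any $m\ge m_0$.

(iii) For each big $H$ there is $m_0$ with $H^0(X,m_0K_X+H)=0$.

(iv) For each very ample $H$ there is $m_0$ with $H^0(X,m_0K_X+H)=0$.

(v) There is a big $H_0$ such that for each $k$ there is $m_0$ with $H^0(X,m_0K_X+kH_0)=0$.
\end{Theorem}

\begin{proof}
The deduction from Lemma \ref{siu} is formal, as in \cite{AF}. Under (i), the class $K_X$ lies outside the closed pseudo-effective cone, and so does $K_X+\frac1mH$ for $m\gg0$. This is (ii). Clearly (ii) implies (iii), and (iii) implies (iv). To get (v) from (iv), take $H_0$ very ample.

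Suppose that (i) fails, and let $H_0$ be big. On a resolution $\nu:X'\to X$ the divisor $K_{X'}$ is pseudo-effective by Theorem \ref{bdpp}. Fix a very ample $A$ on $X'$, and $k$ such that $k\nu^*H_0-(n+1)A$ has a non-zero section. By Lemma \ref{siu} with $F=(m-1)K_{X'}$, the linear system $|mK_{X'}+k\nu^*H_0|$ is non-empty for every $m\ge1$. Pushing forward, so is $|mK_X+kH_0|$. Thus (v) fails.
\end{proof}

\begin{Remark}\label{credit1}
The Cartier operator, or trace of Frobenius, is a well-known substitute for vanishing theorems. It is applied to pseudo-effective divisors in characteristic $p$ in \cite{Mu} and \cite{CHMS}, where finer results on base loci and numerical dimension are obtained. Since we want only one section, formula (\ref{cartier}) is enough.
\end{Remark}

\section{Polarized pairs and their jets}

Let $(X,L)$ be a polarized manifold of dimension $n\ge2$. Consider the $\C^*$-bundle
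$$\pi:Y=\Spec_X\bigoplus_{k\in\Z}\cO_X(kL)\longrightarrow X.$$
Local sections of $kL$ are functions on $Y$ which are homogeneous of degree $k$.

The \emph{Atiyah bundle} $\cA$ is the sheaf on $X$ of $\C^*$-invariant vector fields on $Y$. If $x_1,\dots,x_n$ are local coordinates on $X$ and $z$ is a fiber coordinate, a frame of $\cA$ is $z\partial_z,\partial_{x_1},\dots,\partial_{x_n}$. Thus $\pi^*\cA=T_Y$, the sheaf $\cA$ is closed under the Lie bracket, and its sections preserve the degree of homogeneous functions. The \emph{first jet bundle} of $L$ is $J=\cA^*\otimes L$. From $0\to\cO_X\to\cA\to T_X\to0$ we get $0\to\Omega_X\otimes L\to J\to L\to0$, hence
\begin{equation}\label{chern}
c_1(J)=K_X+(n+1)L,\qquad c_2(J)=c_2(X)+nK_XL+\binom{n+1}{2}L^2 .
\end{equation}

\smallskip
The next Lemma says that, up to a bounded shift of degrees, the multiples of $L$ give at least as many functions on a submanifold of $Y$ as polynomials give on an affine space of the same dimension. The submanifold need not be algebraic.

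\begin{Lemma}\label{count}
Let $Z\subset Y$ be a connected, locally closed complex submanifold of dimension $r\ge1$. Let $b_1\le b_2\le\cdots$ be the degrees of all monomials in $r$ variables, listed with repetitions. Then there are a constant $c$ and sections $s_i\in H^0(X,a_iL)$, $i\ge1$, such that $a_i\le b_i+c$ and the functions $s_i|_Z$ are linearly independent over $\C$.
\end{Lemma}

\begin{proof}
Put $R_k=H^0(X,kL)$, so that $R=\bigoplus_{k\ge0}R_k$ is a noetherian ring of functions on $Y$. Let $W_k$ be the space of restrictions to $Z$ of elements of $R_0+\dots+R_k$, with $W_{-1}=0$, and let $w(k)=\dim W_k$. The spaces
$$I_k=\{s\in R_k:\ s|_Z\in W_{k-1}\}$$
form a homogeneous ideal of $R$. A finite set of homogeneous generators defines a closed subscheme $V\subset X$, and Serre vanishing gives
$$w(k)-w(k-1)=\dim R_k/I_k=\chi(V,kL)\qquad\text{for }k\gg0.$$
So $w(k)$ is eventually an integer-valued polynomial. Its leading term is therefore $d\,k^q/q!$ with $d$ a positive \emph{integer}.

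If $mL$ is very ample, then $R_m$ defines an immersion of $Y$ into an affine space. Hence $r$ elements of $R_m$ are local coordinates at some point of $Z$. The monomials in them show that $w(mk)\ge\binom{k+r}{r}$, so $q\ge r$.

It follows that $w(k)\ge k^r/r!-O(k^{r-1})$. For a large integer $c$ we therefore have
$$w(k+c)\ge\binom{k+r}{r}$$
for all $k$ beyond some $k_0$. Replacing $c$ by $c+k_0$, we have it for all $k\ge0$. Now choose bases of $W_0\subset W_1\subset\cdots$ successively, using elements of $R_k$ at step $k$, and call the chosen sections $s_1,s_2,\dots$ Since $i\le\binom{b_i+r}{r}\le w(b_i+c)$, the degree of $s_i$ is at most $b_i+c$.
\end{proof}

\begin{Proposition}\label{slope}
For any ample divisors $H_1,\dots,H_{n-1}$, every non-zero subsheaf of $\cA$ has slope at most $\deg L$. Equivalently, $J$ is generically nef: all its torsion-free quotients have non-negative degree.
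\end{Proposition}

\begin{proof}
Let $\cF\subset\cA$ be the first step of the Harder--Narasimhan filtration, of rank $r$ and slope $\mu$. We must show that $\mu\le\deg L$, so we may assume $\mu>0$.

The bracket induces an $\cO_X$-linear map $\cF\otimes\cF\to\cA/\cF$. Modulo torsion the source is semistable of slope $2\mu$, while the target is torsion-free and its non-zero subsheaves have slope less than $\mu$. So the map is zero, and $\cF$ is closed under the bracket. Over the open set where $\cF$ is a subbundle, the Frobenius integrability theorem gives a local analytic leaf $Z\subset Y$ of $\pi^*\cF\subset T_Y$, of dimension $r$. Take $s_i$, $a_i$, $b_i$, $c$ as in Lemma \ref{count}.

\smallskip
Fix $N$ and let $\cE=\bigoplus_{i=1}^N\cO_X(-a_iL)$. For $j\ge0$ and local sections $e=(e_i)$ of $\cE$ and $\xi_1,\dots,\xi_j$ of $\cF$, set
$$\Phi_j(e;\xi_1,\dots,\xi_j)=\sum_{i=1}^N e_i\cdot(\xi_1\cdots\xi_j s_i).$$
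This is homogeneous of degree $0$, so it is a local function on $X$. Let $\cE_0=\cE$, and let $\cE_j$ be the subsheaf of those $e$ for which $\Phi_0,\dots,\Phi_{j-1}$ vanish identically.

Moving a function past some $\xi_l$, or exchanging $\xi_l$ and $\xi_{l+1}$, changes $\Phi_j$ by terms involving fewer than $j$ vector fields of $\cF$. These terms vanish for $e\in\cE_j$. So for such $e$ the expression $\Phi_j$ is symmetric and $\cO_X$-multilinear in the $\xi_l$. We obtain an $\cO_X$-linear map $\cE_j\to(\Sym^j\cF)^*$ with kernel $\cE_{j+1}$; in particular all $\cE_j$ are coherent. The target is semistable of slope $-j\mu$. Writing $r_j=\rk(\cE_j/\cE_{j+1})$, we get
\begin{equation}\label{pieces}
r_j\le\binom{j+r-1}{r-1},\qquad \deg(\cE_j/\cE_{j+1})\le-j\mu\, r_j .
\end{equation}

Moreover $\cE_j=0$ for $j\gg0$. To see this, fix $y\in Z$. No non-trivial linear combination of $s_1,\dots,s_N$ vanishes on $Z$, so none has all its derivatives along $Z$ equal to zero at $y$. Hence there are operators $D_1,\dots,D_N$, each a (possibly empty) product of sections of $\cF$ near $\pi(y)$, whose Wronskian $\det(D_ls_i)$ is non-zero at $y$. If $j$ exceeds the lengths of these products, a section $e$ of $\cE_j$ satisfies $\sum_ie_iD_ls_i=0$ for all $l$, and so $e=0$.

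\smallskip
Thus $\sum_jr_j=N$. By (\ref{pieces}), $r_j$ is at most the number of monomials of degree $j$ in $r$ variables, so $\sum_jjr_j\ge b_1+\dots+b_N$. Adding up the degrees in (\ref{pieces}) gives
$$\mu\sum_{i=1}^Nb_i\ \le\ -\deg\cE\ =\ \deg L\cdot\sum_{i=1}^Na_i\ \le\ \deg L\cdot\Big(cN+\sum_{i=1}^Nb_i\Big).$$
Since $b_i\to\infty$, letting $N\to\infty$ yields $\mu\le\deg L$.
\end{proof}

The following consequence is a case of Miyaoka's inequality (\cite{Mi}, Theorem 6.1). We include his argument, which is very short when the first Chern class is ample.

\begin{Corollary}\label{c2}
If $K_X+(n+1)L$ is ample, then $c_2(J)H_1\cdots H_{n-2}\ge0$ for all ample divisors $H_1,\dots,H_{n-2}$.
\end{Corollary}

\begin{proof}
Put $\Sigma=H_1\cdots H_{n-2}$ and $H_{n-1}=c_1(J)$. Let $\cG_i$ be the Harder--Narasimhan quotients of $J$, of degrees $d_i$. Then $d_i\ge0$ by Proposition \ref{slope}, and $d:=\sum d_i=c_1(J)^2\Sigma>0$. The additivity of $c_1^2-2c_2$, Bogomolov's inequality and the Hodge index theorem give in turn
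$$d-2c_2(J)\Sigma=\sum_i\big(c_1(\cG_i)^2-2c_2(\cG_i)\big)\Sigma\le\sum_i\frac{c_1(\cG_i)^2\Sigma}{\rk\cG_i}\le\sum_i\frac{d_i^2}{d\,\rk\cG_i}.$$
The last sum is at most $d$, because $0\le d_i\le d$.
\end{proof}

\begin{Remark}\label{credit2}
For very ample $L$ the bundle $J$ is globally generated, and its Chern classes are a classical tool of adjunction theory (see \cite{BS}). For $(\proj^n,\cO(1))$ it is trivial, whereas $\Omega_{\proj^n}(1)$ has negative degree. So Proposition \ref{slope} is sharp, and one sees why the fibers of a scroll do no harm to $J$.

The observation that a maximal destabilizing sheaf of vector fields of positive slope is a foliation goes back to Miyaoka. Filtering by the order of vanishing along leaves and comparing slopes is the method of \cite{BM} and \cite{Bo} (see also \cite{CP}), where it is used to prove that leaves are algebraic. Estimating an average vanishing order by counting monomials is also familiar, for instance from \cite{Fk}. We apply these ideas on $Y$ rather than on $X$, to sections of all degrees at once. This gives the exact constant from an arbitrarily small piece of one leaf.
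\end{Remark}

\section{Polarized fourfolds}

We can now prove the non-vanishing theorem. Our argument gives it in the form of a strict inequality.

\begin{Theorem}\label{fourfold}
Let $(X,L)$ be a polarized manifold of dimension $4$. For every integer $t\ge3$ such that $K_X+tL$ is pseudo-effective we have
$$h^0(X,K_X+tL)>h^0(X,K_X+(t-1)L),$$
and hence $H^0(X,K_X+tL)\ne0$. Consequently:
\begin{itemize}
\item $H^0(X,K_X+tL)\ne0$ for all $t\ge5$;
\item $H^0(X,K_X+4L)=0$ exactly when $(X,L)=(\proj^4,\cO(1))$;
\item $H^0(X,K_X+3L)=0$ exactly when $(X,L)$ is $(\proj^4,\cO(1))$, or $(Q,\cO_Q(1))$ for a quadric $Q\subset\proj^5$, or a $\proj^3$-bundle over a smooth curve with $L$ equal to $\cO(1)$ on the fibers.
\end{itemize}
\end{Theorem}

\begin{proof}
Write $K=K_X$ and $P(s)=h^0(X,K+sL)$ for integers $s\ge1$. For $(\proj^4,\cO(1))$ we have $P(s)=\binom{s-1}{4}$ and everything is clear. For any other pair $K+4L$ is nef by Theorem \ref{classical} (i), so $K+sL$ is ample for $s\ge5$.

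By Kodaira vanishing, Serre duality and Riemann--Roch,
$$P(s)=\chi(X,-sL)=\chi(\cO_X)+\frac1{24}\,u_s\big(u_s+c_2(X)\big),\qquad u_s=sL(K+sL).$$
Put $M=K+tL$ and $B=K+(2t-1)L$. Then
$$u_t-u_{t-1}=LB,\qquad u_t+u_{t-1}=(2t-1)KL+(2t^2-2t+1)L^2 .$$
By (\ref{chern}) we have $c_2(J)=c_2(X)+4KL+10L^2$. Therefore
\begin{equation}\label{identity}
24\big(P(t)-P(t-1)\big)=c_2(J)LB+(2t-5)\,ML^2B+3(t-3)\,L^3B .
\end{equation}
Here $B$ is ample, $M$ is pseudo-effective and $t\ge3$. So all three terms on the right are non-negative, the first one by Corollary \ref{c2}. We are done unless $ML^2B=0$.

In that case the linear form $D\mapsto ML^2D$ is non-negative on the ample cone and vanishes at the interior point $B$, so it is zero. Hence $ML^3=M^2L^2=0$, and $M\equiv0$ by the Hodge index theorem. Then $-K\equiv tL$ is ample, so $P(t)=\chi(X,M)=\chi(\cO_X)=1$. On the other hand $P(t-1)=0$, because $M-L\equiv-L$. This proves the inequality.

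\smallskip
Nef divisors are pseudo-effective, so by Theorem \ref{classical} we have $P(t)>0$ for $t\ge3$ outside the listed cases. In the listed cases $X$ is covered by lines on which the adjoint divisor has negative degree, so it has no sections.
\end{proof}

\begin{Remark}
The pair $(\proj^4,\cO(1))$ belongs in the last item, although it is not repeated there in \cite{AF}, Theorem 8. Whether $h^0(X,K_X+tL)$ is non-decreasing in $t$ is a question of Tsuji, which Fukuma studies for fourfolds in \cite{F2}. We claim no priority for the inequality itself.
\end{Remark}

\end{document}
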